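\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\rd}{\partial}
\newcommand{\lmb}{\lambda}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

\title[A short proof of the sharp blow-up rate]{A short proof of the sharp rate for stable blow-up of corotational wave maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapha\"el and Rodnianski constructed an open set of corotational wave maps from $\bbR^{1+2}$ to the two-sphere that collapse in finite time. K.~Kim showed, by a spectral analysis in self-similar variables, that their scale satisfies $\lmb(t)=2e^{-1}(T-t)e^{-\sqrt{|\log(T-t)|}}(1+o(1))$. We give an elementary proof of Kim's theorem, with an explicit error term. It rests on an exact identity for one weighted integral of the solution over the sections of the backward light cone. No eigenfunctions, special functions, or new blow-up profiles are needed.
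\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equivariant wave maps}

A map from $\bbR^{1+2}$ to $\mathbb{S}^2$ is \emph{corotational}, or $1$-equivariant, if in polar coordinates it has the form $(\sin u\cos\theta,\sin u\sin\theta,\cos u)$ with $u=u(t,r)$. It is a wave map when
\begin{equation}\label{eq:WM}
u_{tt}-u_{rr}-\frac1r u_r+\frac{\sin 2u}{2r^2}=0.
\end{equation}
The conserved energy $\pi\int_0^\infty(u_t^2+u_r^2+r^{-2}\sin^2u)\,r\,dr$ is scale invariant. Among maps joining $0$ to $\pi$, it is minimized by the dilates of the harmonic map
\[
Q(r)=2\arctan r,
\]
which solve the Bogomol'nyi equation $u_r-r^{-1}\sin u=0$ \cite{Bog}.

Struwe \cite{Str} showed that a singularity of \eqref{eq:WM} can form only through the concentration of a harmonic map. Krieger, Schlag, and Tataru \cite{KST} constructed singular solutions with a continuum of polynomial rates. Stable blow-up was obtained by Rodnianski and Sterbenz \cite{RS} in the equivariance classes $k\ge4$, and by Rapha\"el and Rodnianski \cite{RR} in all classes. Other corotational rates arise from prescribed radiation \cite{JLR} or from specially prepared smooth data \cite{Jeong}.

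We are concerned with the stable corotational regime. Its rate was determined in \cite{RR} up to a bounded factor. Ovchinnikov and Sigal \cite{OS} predicted, on formal and numerical grounds, that this factor has a limit independent of the data. Kim \cite{Kim} proved that it does and found the limit to be $2e^{-1}$, which differs from the value proposed in \cite{OS}.

\subsection{Main results}

Our purpose is to give a short proof of Kim's theorem. Let $\mathcal H^2_Q$ be the affine space of pairs $(u_0,u_1)$ such that $(u_0-Q)e^{i\theta}\in(\dot H^1\cap\dot H^2)(\bbR^2)$ and $u_1e^{i\theta}\in H^1(\bbR^2)$. The theorem is about the following solutions.

\begin{thm}[Stable blow-up, Rapha\"el--Rodnianski \cite{RR}]\label{thm:RR}
There is a nonempty open set $\mathcal O\subset\mathcal H^2_Q$ such that every solution $u$ of \eqref{eq:WM} with data in $\mathcal O$ blows up at a finite time $T$. For a positive function $\lmb(t)$, one has $u(t,\lmb(t)\,\cdot)\to Q$ in $H^1_{\mathrm{loc}}$ and
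\begin{equation}\label{eq:rough}
\lmb(t)=(T-t)e^{-\sqrt{|\log(T-t)|}+O(1)}
\end{equation}
as $t\to T$. Moreover, $u$ and $\lmb$ have the properties listed in Proposition~\ref{prop:RR}.
\end{thm}

\begin{thm}[Sharp rate]\label{thm:main}
For every solution in Theorem~\ref{thm:RR}, as $t\to T$,
\begin{equation}\label{eq:main}
\lmb(t)=2e^{-1}(T-t)e^{-\sqrt{|\log(T-t)|}}\bigg(1+O\bigg(\frac{\log|\log(T-t)|}{\sqrt{|\log(T-t)|}}\bigg)\bigg).
\end{equation}
\end{thm}

With $o(1)$ as the error term, this is \cite[Theorem 1.2]{Kim}. The argument there gives the error $O(|\log(T-t)|^{-1/4})$.

\begin{rem}[Comparison with Kim's proof]
To our knowledge, \cite{Kim} contains the only earlier proof. It constructs two eigenpairs of the linearized operator in self-similar variables by matching inner expansions with hypergeometric outer solutions. It then builds the dual functionals and a new blow-up profile, compares this profile with that of \cite{RR}, and derives a system of two modulation equations. We replace these steps by Proposition~\ref{prop:identity} and three elementary integrals. Both proofs start from the same estimates of \cite{RR}. No result proved in \cite{Kim} is used here.
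\end{rem}

\begin{rem}[Borrowed ideas]
Two ideas come from \cite{Kim}. One is to integrate exactly up to the light cone against a singular weight. Our functional \eqref{eq:F} is a nonlinear relative of Kim's functional $\ell_1$, with the eigenvalue replaced by $0$ and the eigenfunction by the scaling mode of $Q$. The other is to integrate an unstable scalar equation backwards from the blow-up time, as we do in Lemma~\ref{lem:compat}. Weights of this kind are classical in self-similar variables; see \cite{AM}. Correcting a modulation parameter instead of refining the ansatz is also an established technique; see \cite{JL,JLR}.
\end{rem}

\begin{rem}[Choice of the scale]
Suppose that $u(t)-Q(\cdot/\tilde\lmb(t))$ converges in the norm $\|f_r\|_{L^2(r\,dr)}+\|f/r\|_{L^2(r\,dr)}$ for some positive function $\tilde\lmb$. Then it converges uniformly, to a continuous function vanishing at $r=0$. Evaluating at $r=\lmb(t)$ gives $Q(\lmb/\tilde\lmb)\to Q(1)$. Hence $\tilde\lmb$ also obeys \eqref{eq:main}, with error $o(1)$.
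\end{rem}

\subsection{Strategy of the proof}\label{subsec:strategy}

Set
\begin{equation}\label{eq:variables}
s=T-t,\qquad \tau=-\log s,\qquad \rho=\frac rs,\qquad \nu=\frac\lmb s,\qquad L=\log\frac2\nu,\qquad a=L_\tau=-\frac{\nu_\tau}{\nu}.
\end{equation}
Our unknowns are the solution, its velocity, and its Bogomol'nyi defect, viewed as functions of $(\tau,\rho)$:
\begin{equation}\label{eq:vpq}
v=u,\qquad p=su_t,\qquad q=s\Big(u_r-\frac{\sin u}{r}\Big).
\end{equation}

\smallskip\noindent\emph{1. An exact identity.} The combination $p+\rho q$ satisfies a balance law with no flux through the light cone $\rho=1$. This gives an exact formula for the derivative of
\begin{equation}\label{eq:F}
F(\tau)=\int_0^1\frac{2\rho^2}{\nu^2+\rho^2}\,(p+\rho q)\,\frac{d\rho}{\sqrt{1-\rho^2}}.
\end{equation}

\smallskip\noindent\emph{2. Modulation estimates.} The bounds of \cite{RR} imply $a=O(1/L)$ and allow us to replace $u$ by the bare bubble $Q(r/\lmb)$ in $F$ and in the formula for $F_\tau$. The result is
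\[
F=\nu(1+a)(4L-2)+O(\nu/L),\qquad F_\tau=-2\nu(1-a^2)+O(\nu^2).
\]
The error in $F_\tau$ gains a full power of $\nu$. This is why no spectral information is required.

\smallskip\noindent\emph{3. Integration.} The difference $F-4\nu L$ solves an unstable equation and tends to zero, which forces it to be $O(\nu/L)$. In effect, then, $(4\nu L)_\tau=-2\nu$, that is, $2(L-1)L_\tau=1$. Thus $L\approx\sqrt\tau+1$ and $\nu=2e^{-L}\approx2e^{-1}e^{-\sqrt\tau}$.

\subsection{Organization of the paper}

Section~\ref{sec:identity} proves the identity, and Section~\ref{sec:blowup} applies it to the solutions of Theorem~\ref{thm:RR}. Appendix~\ref{sec:hardy} contains a Hardy-type inequality.

\subsection{Notation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on the solution, but not on time. We put $f_\nu=f(\cdot/\nu)$ and $\langle f,g\rangle=\int_0^\infty fg\,y\,dy$. Integrals against
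\[
d\sigma=\frac{d\rho}{\sqrt{1-\rho^2}}
\]
are over $(0,1)$. The function $\chi$ is the fixed nonnegative smooth cutoff of \cite{RR}, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

Two functions of $y>0$ appear throughout:
\[
Z=\sin Q=yQ'=\frac{2y}{1+y^2},\qquad m=1-\cos Q=yZ=\frac{2y^2}{1+y^2}.
\]
They satisfy
\begin{equation}\label{eq:mZ}
ym'=Z^2=m(1+\cos Q).
\end{equation}
The linearized operator $H=-\rd_{yy}-y^{-1}\rd_y+y^{-2}\cos 2Q$ annihilates $Z$, and so factors as
\begin{equation}\label{eq:factor}
Hf=-\frac1m(mAf)',\qquad Af=f'-\frac{\cos Q}{y}f=Z\Big(\frac fZ\Big)'.
\end{equation}

\section{An identity in the light cone}\label{sec:identity}

In this section, $u$ is any solution of \eqref{eq:WM} such that $(u,u_t)$ is continuous on $[t_0,T)$ with values in $(H^2_{\mathrm{loc}}\times H^1_{\mathrm{loc}})(0,\infty)$, and $\nu(\tau)$ is any positive $C^1$ function. We keep the notation \eqref{eq:variables}--\eqref{eq:F}, so that $F=\int m_\nu(p+\rho q)\,d\sigma$.

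\begin{prop}[Light cone identity]\label{prop:identity}
Assume that $\rho^{1/4}(|p|+|q|)$ is bounded on $0<\rho\le1$, locally uniformly in $\tau$. Then $F$ is $C^1$ and
\begin{equation}\label{eq:identity}
F_\tau=\int Z_\nu^2\big\{(a-1)p+(a+1)\rho q\big\}\,d\sigma+\int m_\nu(\cos v-\cos Q_\nu)\Big(\frac q\rho-p\Big)\,d\sigma.
\end{equation}
\end{prop}

\begin{proof}
Let $D=u_r-r^{-1}\sin u$. Equation \eqref{eq:WM} and the definition of $D$ give
\[
u_{tt}=D_r+\frac{1+\cos u}{r}D,\qquad D_t=u_{tr}-\frac{\cos u}{r}u_t.
\]
Since $s\rd_t=\rd_\tau+\rho\rd_\rho$ and $s\rd_r=\rd_\rho$, these become
\[
p_\tau+\rho p_\rho+p=q_\rho+\frac{1+\cos v}{\rho}q,\qquad
q_\tau+\rho q_\rho+q=p_\rho-\frac{\cos v}{\rho}p.
\]
Add $\rho$ times the second equation to the first. The terms $\rho p_\rho$ cancel, and we obtain
\begin{equation}\label{eq:balance}
\rd_\tau(p+\rho q)=\sqrt{1-\rho^2}\;\rd_\rho\big(\sqrt{1-\rho^2}\,q\big)+(1+\cos v)\Big(\frac q\rho-p\Big).
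\end{equation}
By \eqref{eq:mZ}, we have $\rho\rd_\rho m_\nu=Z_\nu^2$ and $\rd_\tau m_\nu=aZ_\nu^2$. Integrating \eqref{eq:balance} against $m_\nu\,d\sigma$, with one integration by parts, therefore yields
\begin{equation}\label{eq:identity0}
F_\tau=\int\Big\{aZ_\nu^2(p+\rho q)-Z_\nu^2\,\frac{1-\rho^2}{\rho}\,q+m_\nu(1+\cos v)\Big(\frac q\rho-p\Big)\Big\}\,d\sigma.
\end{equation}
Substituting $m_\nu(1+\cos v)=Z_\nu^2+m_\nu(\cos v-\cos Q_\nu)$ cancels the terms $Z_\nu^2q/\rho$ and gives \eqref{eq:identity}.

To justify \eqref{eq:identity0}, note that $p$ and $q$ are continuous and locally $H^1$ in $(\tau,\rho)$ for $\rho>0$. So the computation is valid in integrated form on $[\tau_1,\tau_2]\times[\eta,1-\eta]$. As $\eta\to0$, the boundary terms $m_\nu\sqrt{1-\rho^2}\,q$ at $\rho=\eta$ and $\rho=1-\eta$ tend to zero uniformly in $\tau$. The integrands of $F$ and of \eqref{eq:identity0} are bounded and continuous on $[\tau_1,\tau_2]\times(0,1)$, and $d\sigma$ is finite. Dominated convergence gives both \eqref{eq:identity0} and the continuity of $F_\tau$.
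\end{proof}

\begin{lem}[Three integrals]\label{lem:integrals}
For $0<\nu\le1$ and $L=\log(2/\nu)$,
\[
\int m_\nu Z_\nu\,d\sigma=\nu(4L-2)+O(\nu^2),\qquad
\int Z_\nu^3\,d\sigma=2\nu+O(\nu^2),\qquad
\int Z_\nu^2\,d\sigma\lesssim\nu.
\]
\end{lem}

\begin{proof}
Write $d\sigma=d\rho+\rho^2k(\rho)\,d\rho$, where
\[
k=\frac1{\sqrt{1-\rho^2}\,(1+\sqrt{1-\rho^2})}\in L^1(0,1),\qquad
\int_0^1\rho k\,d\rho=\Big[-\log\big(1+\sqrt{1-\rho^2}\big)\Big]_0^1=\log2.
\]
The contributions of $d\rho$ are $\nu$ times
\[
\int_0^{1/\nu}mZ\,dy=2\log(1+\nu^{-2})-\frac2{1+\nu^2},\quad
\int_0^{1/\nu}Z^3dy=\frac{2}{(1+\nu^2)^2},\quad
\int_0^{1/\nu}Z^2dy\le\pi,
\]
where we used $Z^3=mm'$. Since $|mZ-4/y|\le4/y^2$ and $Z^3\le Z^2\le4/y^2$, the contributions of $\rho^2k\,d\rho$ are $4\nu\log2+O(\nu^2)$, $O(\nu^2)$, and $O(\nu^2)$, respectively.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

From here on, $u$ is a solution from Theorem~\ref{thm:RR}, and $t$ is close enough to $T$.

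\subsection{Rapha\"el--Rodnianski blow-up solutions}

The next proposition and \eqref{eq:rough} are the only results that we use without proof.

\begin{prop}[Estimates from \cite{RR}]\label{prop:RR}
The pair $(u,u_t)$ is continuous in $\mathcal H^2_Q$, the scale $\lmb$ is $C^2$, and $b=-\lmb_t$ is positive. There are constants $M>1$ and $\kappa>0$ such that the following hold.
\begin{itemize}
\item (Parameters) As $t\to T$,
\begin{equation}\label{eq:RRb}
b=\frac{\lmb}{T-t}(1+o(1)),\qquad \lmb|b_t|\lesssim\frac{b^2}{|\log b|}.
\end{equation}
\item (Decomposition) For $r\le T-t$,
\begin{equation}\label{eq:RRdecomp}
u(t,r)=(Q+b^2S)\Big(\frac r\lmb\Big)+w(t,r),\qquad
\langle S,\chi_MZ\rangle=\langle w(t,\lmb\,\cdot),\chi_MZ\rangle=0.
\end{equation}
The corrector $S=S(b;y)$ is regular at $y=0$ and solves
\begin{equation}\label{eq:RRS}
HS=-(yZ)'+c_b\,\chi(\kappa by)Z,
\end{equation}
where the constant $c_b$ makes the right-hand side orthogonal to $Z$.
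\item (Local energy bound) The function $W=w_r-r^{-1}\cos(Q_\lmb)w$ satisfies
\begin{equation}\label{eq:RRW}
\lmb^2\int_0^{T-t}(W_t^2+W_r^2)\,r\,dr\lesssim\frac{b^4}{|\log b|^2}.
\end{equation}
\end{itemize}
\end{prop}

The first relation in \eqref{eq:RRb} is part of \cite[Theorem 1.1]{RR}. The corrector, called $T_1$ there, is constructed in \cite[Section 3]{RR}. The decomposition is set up in \cite[Section 5.2]{RR}, and the bounds on $b_t$ and $W$ are among the bootstrap estimates \cite[(5.34)--(5.36)]{RR}. We have restricted these statements to the light cone. In \cite{RR} the profile is cut off at $r=\lmb|\log b|/b$, and the local energy, which includes a further nonnegative term, covers $r\le4\lmb/b$. Both radii exceed $T-t$ by \eqref{eq:RRb}.

These facts also belong to the hypotheses of Kim's theorem; see \cite[Proposition 4.1]{Kim}. That list contains one more estimate on $b$, which is not in \cite{RR}. We prove it now.

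\begin{lem}[Slow variation of $\nu$]\label{lem:a}
We have $b=(1+a)\nu$ and
\begin{equation}\label{eq:a}
b\sim\nu\sim e^{-\sqrt\tau},\qquad |\log b|\sim L\sim\sqrt\tau,\qquad |a|\lesssim\frac1L.
\end{equation}
\end{lem}

\begin{proof}
The identity follows from $\nu_\tau=s\rd_t(\lmb/s)=\nu-b$. The first two estimates follow from \eqref{eq:rough} and \eqref{eq:RRb}. By \eqref{eq:RRb} again, $\lmb/b\to0$ and
\[
(\lmb/b)_t=-1-\lmb b_t/b^2=-1+O(\tau^{-1/2}).
\]
Integration over $[t,T)$ gives $\lmb/b=s(1+O(\tau^{-1/2}))$, which is the bound on $a$.
\end{proof}

\subsection{Decomposition of solutions}

We treat all of $u-Q_\lmb$, including the corrector, as an error. The bounds below are far from optimal near $\rho=0$, but they suffice.

\begin{prop}[Pointwise bounds]\label{prop:pointwise}
Write $p=(1+a)Z_\nu+\tilde p$. For $0<\rho\le1$,
\begin{equation}\label{eq:pointwise}
\frac{|v-Q_\nu|}{\rho}+|q|\lesssim\frac\nu L\,\rho^{-1/4},\qquad |\tilde p|\lesssim\frac\nu L.
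\end{equation}
\end{prop}

\begin{proof}
Throughout, $y=r/\lmb=\rho/\nu$ lies in $(0,1/\nu]$.

\textbf{Step 1.} The corrector.

Let $I(y)=\int_0^y\chi(\kappa bx)Z^2x\,dx$ and $I_\infty=I(\infty)\sim L$. By \eqref{eq:factor}, equation \eqref{eq:RRS} reads $(mAS)'=mm'-c_bI'$, and the definition of $c_b$ gives $c_bI_\infty=2$. Hence
\[
AS=\frac m2-\frac2m\cdot\frac I{I_\infty}.
\]
Since $Z^2x\le4/x$ and $b\sim\nu$, we have
\[
|b\rd_bI|+|b\rd_bI_\infty|\lesssim1,\qquad 0\le I_\infty-I(y)\lesssim1+|\log\rho|.
\]
For $y\le1$, the integral $I\lesssim y^4$ is independent of $b$, and $m\sim y^2$. For $y\ge1$, we have $1\le m=2+O(y^{-2})$. In both cases,
\begin{equation}\label{eq:AS}
|AS|+|b\rd_bAS|\lesssim\frac1{1+y^2}+\frac{1+|\log\rho|}{L}\lesssim\frac{\rho^{-1/4}}{L}.
\end{equation}
The last step uses $(1+y^2)^{-1}\le y^{-1/4}=\nu^{1/4}\rho^{-1/4}$.

\textbf{Step 2.} The function $W$.

Let $G(\tau)=\tau^{-1/2}e^{\tau-\sqrt\tau}$, so that $G_\tau\sim G$ and $\lmb G\sim\nu^2/L$. By \eqref{eq:RRW}, the norms of $W_t$ and $W_r$ in $L^2((0,s),r\,dr)$ are $O(G)$. The average $\overline W=2\int_{1/2}^1W(t,s\rho)\,d\rho$ thus satisfies
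\[
|\rd_\tau\overline W|=2\,\Big|\int_{s/2}^s\Big(W_t-\frac rsW_r\Big)dr\Big|\lesssim G
\]
by Cauchy--Schwarz. Integrating from a fixed time gives $|\overline W|\lesssim G$. Now $W(t,\cdot)$ takes the value $\overline W$ at some $r_*\in[s/2,s]$, and Cauchy--Schwarz gives $|W(t,r)-W(t,r_*)|\lesssim G\,|\log(r/r_*)|^{1/2}$. Therefore
\begin{equation}\label{eq:Wpoint}
\lmb|W|\lesssim\frac{\nu^2}{L}\,\rho^{-1/4}.
\end{equation}

\textbf{Step 3.} Inversion of $A$.

Let $f(t,y)=u(t,\lmb y)-Q(y)$. By \eqref{eq:RRdecomp}, $f$ is orthogonal to $\chi_MZ$ at every time, and hence so is $f_t$. With $W$ and its derivatives evaluated at $(t,\lmb y)$, we have
\begin{align*}
Af&=b^2AS+\lmb W,\\
\lmb Af_t&=\lmb bb_t(2+b\rd_b)AS-b\lmb W+\lmb^2(W_t-byW_r).
\end{align*}
By \eqref{eq:AS} and \eqref{eq:Wpoint}, $|Af|\lesssim\nu^2L^{-1}\rho^{-1/4}$. By the same bounds and \eqref{eq:RRb}, the first two terms of $\lmb Af_t$ are $O(\nu^3L^{-1}\rho^{-1/4})$, so their norms in $L^2((0,1/\nu),y\,dy)$ are $O(\nu^2/L)$. The third term obeys the same $L^2$ bound, by \eqref{eq:RRW} and $by\lesssim1$. Lemma~\ref{lem:hardy} with $R=1/\nu$ now gives
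\[
\frac{|f|}{y}+|f_y|\lesssim\frac{\nu^2}{L}\,\rho^{-1/4},\qquad \lmb|f_t|\lesssim\frac{\nu^2}{L}.
\]
This implies \eqref{eq:pointwise}, because $by\lesssim\rho$ and
\[
v-Q_\nu=f,\qquad \nu q=f_y-\frac{\sin(Q+f)-\sin Q}{y},\qquad \nu\tilde p=byf_y+\lmb f_t.\qedhere
\]
\end{proof}

\subsection{Modulation estimates}

\begin{prop}[Estimates for $F$]\label{prop:mod}
The function $F$ is $C^1$, and
\begin{align}
F&=\nu(1+a)(4L-2)+O(\nu/L),\label{eq:mod1}\\
F_\tau&=-2\nu(1-a^2)+O(\nu^2).\label{eq:mod2}
\end{align}
\end{prop}

\begin{proof}
We have
\[
F=(1+a)\int m_\nu Z_\nu\,d\sigma+\int m_\nu(\tilde p+\rho q)\,d\sigma.
\]
Since $m\le2$ and $|\tilde p|+\rho|q|\lesssim\nu/L$, Lemma~\ref{lem:integrals} gives \eqref{eq:mod1}.

Proposition~\ref{prop:identity} applies by \eqref{eq:pointwise}. The first integral in \eqref{eq:identity} equals
\[
(a^2-1)\int Z_\nu^3\,d\sigma+O\Big(\nu\int Z_\nu^2\,d\sigma\Big)=-2\nu(1-a^2)+O(\nu^2).
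\]
For the second, \eqref{eq:pointwise} and $Z_\nu\le2\nu/\rho$ give
\[
|\cos v-\cos Q_\nu|\lesssim\nu\rho^{3/4},\qquad |q|/\rho+|p|\lesssim\nu\rho^{-5/4}.
\]
It is therefore $O(\nu^2\int\rho^{-1/2}d\sigma)=O(\nu^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Only the scalar relations \eqref{eq:a}, \eqref{eq:mod1}, and \eqref{eq:mod2} are needed from now on. We first eliminate $a$ from \eqref{eq:mod1}.

\begin{lem}[Relation between $F$ and $\nu$]\label{lem:compat}
We have $F=4\nu L\,(1+O(L^{-2}))$.
\end{lem}

\begin{proof}
Let $h=F-4\nu L$. By \eqref{eq:mod1} and $|a|\lesssim1/L$,
\[
h=\nu(4aL-2)+O(\nu/L).
\]
In particular $h\to0$. Since $(\nu L)_\tau=-a\nu(L-1)$, estimate \eqref{eq:mod2} gives
\[
h_\tau=-2\nu+4a\nu(L-1)+O(\nu/L^2)=h+O(\nu/L).
\]
Integrate $(e^{-\tau}h)_\tau$ over $[\tau,\infty)$. As $\nu/L$ is comparable to the decreasing function $\tau^{-1/2}e^{-\sqrt\tau}$, we obtain
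\[
|h(\tau)|\lesssim\int_\tau^\infty e^{\tau-\tau'}\frac{\nu(\tau')}{L(\tau')}\,d\tau'\lesssim\frac{\nu(\tau)}{L(\tau)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\nu=2e^{-L}$, Lemma~\ref{lem:compat} says that $F=8Le^{-L}(1+O(L^{-2}))$. Thus $F$ is positive and tends to zero. For large $\tau$, define a $C^1$ function $\mu(\tau)>2$ by
\[
F=8\mu e^{-\mu}.
\]
Then $\mu-\log\mu=L-\log L+O(L^{-2})$, and hence $\mu=L+O(L^{-2})$. By \eqref{eq:mod2}, \eqref{eq:a}, and Lemma~\ref{lem:compat},
\[
\Big(1-\frac1\mu\Big)\mu_\tau=-\frac{F_\tau}{F}=\frac{1+O(L^{-2})}{2L}.
\]
Multiplying by $2\mu$ and using $L^2\sim\tau$, we find
\[
\rd_\tau(\mu-1)^2=1+O(1/\tau).
\]
So $(\mu-1)^2=\tau+O(\log\tau)$, and
\[
L=\sqrt\tau+1+O\Big(\frac{\log\tau}{\sqrt\tau}\Big).
\]
Since $\lmb=2(T-t)e^{-L}$ and $\tau=|\log(T-t)|$, this is \eqref{eq:main}.
\end{proof}

\appendix

\section{A pointwise Hardy inequality}\label{sec:hardy}

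The following lemma takes the place of the coercivity estimates in \cite[Appendix B]{RR} and \cite[Appendix B]{Kim}.

\begin{lem}\label{lem:hardy}
Let $R\ge2M$. Let $f$ be locally absolutely continuous on $(0,R]$, with $f,Af\in L^2((0,R),y\,dy)$ and $\langle f,\chi_MZ\rangle=0$. Then, with constants depending only on $M$,
\[
\sup_{(0,R]}|f|\lesssim\|Af\|_{L^2((0,R),y\,dy)},\qquad
\sup_{(0,R]}y^{1/4}\Big(\frac{|f|}{y}+|f'|\Big)\lesssim\sup_{(0,R]}y^{1/4}|Af|.
\]
\end{lem}

\begin{proof}
Let $\omega$ be the probability measure on $(0,2M)$ proportional to $\chi_MZ^2z\,dz$. The orthogonality condition says that $f/Z$ has mean zero for $\omega$. Averaging the identity $(f/Z)(y)-(f/Z)(z)=\int_z^y(Af/Z)\,dx$ in $z$ gives
\[
\frac{f(y)}{Z(y)}=\int_0^y\omega\big((0,x)\big)\frac{Af}{Z}\,dx-\int_y^R\omega\big((x,\infty)\big)\frac{Af}{Z}\,dx.
\]
Here $\omega((0,x))\lesssim\min(x^4,1)\lesssim xZ(x)$ and $\omega((x,\infty))\le\mathbf 1_{x\le2M}\lesssim Z(x)/x$. These bounds also justify the use of Fubini's theorem. Since $Z(y)\le2\min(y,1/y)$, we conclude that
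\[
|f(y)|\lesssim\frac1y\int_0^y|Af|\,x\,dx+y\int_y^R|Af|\,\frac{dx}{x}.
\]
The first estimate follows by Cauchy--Schwarz. If $|Af|\le Kx^{-1/4}$, the right-hand side is $O(Ky^{3/4})$. Together with $|f'|\le|Af|+|f|/y$, this gives the second estimate.
\end{proof}

\end{document}
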